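\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Blowup limits of the continuity method and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of McCleerey-Tosatti that, on a Fano manifold with no K\"ahler-Einstein metric, each limit of the normalized potentials of the continuity method has analytic singularities and no Monge-Amp\`ere mass away from its poles. Like theirs, it starts from the partial $C^0$ estimate. Their Schwarz lemma and their birational geometry are replaced by one integration by parts.
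\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
Let $X$ be a Fano manifold of dimension $n$ which carries no K\"ahler-Einstein metric. Take a Hermitian metric $h$ on $K_X^{-1}$ whose curvature $\omega$ is a K\"ahler form, put $\Vol=\int_X\omega^n$, and let $F$ be the function with $\Ric(\omega)-\omega=\ddbar F$ and $\int_Xe^F\omega^n=\Vol$. The continuity method is the family of equations
\begin{equation}\label{ma}
\omega_t^n=e^{F-t\vp_t}\omega^n,\qquad \omega_t=\omega+\ddbar\vp_t>0,
\end{equation}
whose solutions have $\Ric(\omega_t)=t\omega_t+(1-t)\omega$. It runs on a maximal interval $[0,R(X))$ with $0<R(X)\leq1$ (see \cite{Sz}), and by the classical estimates of \cite{Siu,Ti} our assumption on $X$ forces
\begin{equation}\label{blowup}
\sup_X\vp_t\to+\infty\quad\text{as }t\to R(X).
\end{equation}

Tian-Yau \cite[p.178]{TY} predicted that the limits of $\vp_t-\sup_X\vp_t$ behave like pluricomplex Green's functions, with poles on a subvariety. Along a subsequence, the volume forms $\omega_t^n$ were shown to tend to zero outside a subvariety, weakly by Nadel \cite{Na} and locally uniformly by Tosatti \cite{To}. This does not yet give an equation for the limit, because the Monge-Amp\`ere operator is discontinuous in the $L^1$ topology \cite{Ce}. The prediction was proved by McCleerey-Tosatti \cite[Theorem 1.1]{MT}, and the purpose of this note is to give a simpler proof of their result:

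\begin{theorem}[McCleerey-Tosatti]\label{main}
Suppose that $t_i\to R(X)$ and that $\vp_{t_i}-\sup_X\vp_{t_i}$ tends in $L^1(X)$ to the $\omega$-psh function $\rho$. Then there are an integer $m\geq1$, sections $S_1,\dots,S_p\in H^0(X,K_X^{-m})$ whose common zero set $V$ is a nonempty proper subvariety, and numbers $\lambda_j\in(0,1]$, such that $\rho$ differs from the $\omega$-psh function
\[
\psi=\frac1m\log\sum_{j=1}^p\lambda_j^2|S_j|^2_{h^m}
\]
by a bounded function on $X$. Moreover, the Bedford-Taylor measure $(\omega+\ddbar\rho)^n$ vanishes on $X\setminus V$.
\end{theorem}

The proof in \cite{MT} obtains $\psi$ from \eqref{blowup} and Sz\'ekelyhidi's partial $C^0$ estimate \cite{Sz2}. We quote the same two results, and we do not simplify the proof of either. The main work in \cite{MT} is the vanishing of the Monge-Amp\`ere measure, and it is done in two stages. First, a Schwarz lemma for $\omega_t$ and a study of degenerating projective embeddings show that the rational map defined by the $S_j$ has image of dimension less than $n$. Second, a principalization of the base ideal, the Siu decomposition and a Stein factorization are used to descend $\rho-\psi$ to a finite cover of that image.

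Our argument needs neither stage. It rests on the observation that, on each compact subset of $X\setminus V$, the normalized potentials are eventually within a distance of $\rho$ which is \emph{independent of the compact set}. When the two Monge-Amp\`ere measures are tested against a cutoff function $\chi$ with $\ddbar\chi\geq-\ve\omega$, the results therefore differ by $O(\ve)$. Since $X\setminus V$ is exhausted by such cutoffs with $\ve\to0$, the decay of $\omega_t^n$ passes directly to $\rho$.

\begin{remark}
The tools are classical. The integration by parts is that of Chern-Levine-Nirenberg \cite{CLN}, and cutoffs of this kind are familiar from the extension theory of closed positive currents \cite{Sib}. A closely related principle is that potentials with the same singularity type have the same non-pluripolar mass (\cite[Theorem 1.16]{BEGZ} and \cite{WN}; see \cite{DDP} for a short proof and more references). It could replace the second stage of \cite{MT}, but one would still have to show that $\psi$ has mass zero. We do not use it.
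\end{remark}

In section \ref{sectb} we state the partial $C^0$ estimate and prove the matching upper bound. In section \ref{sects} we construct $\psi$. The idea there is that of \cite[Lemma 2.2]{Ti2} and \cite[Sections 2 and 3]{MT}, but rescaling the sections by $\sup_X\vp_t$ from the start removes the need to diagonalize the $L^2$ inner products and to estimate their eigenvalues. Section \ref{sectm} contains the integration by parts and completes the proof.

\section{The Bergman function}\label{sectb}
The metric $h_t=he^{-\vp_t}$ on $K_X^{-1}$ has curvature $\omega_t$. Given $m\geq1$, let $\sigma_1(t),\dots,\sigma_N(t)$ be an orthonormal basis of $H^0(X,K_X^{-m})$ for the inner product $\int_X\langle\cdot,\cdot\rangle_{h_t^m}\omega_t^n$, and set
\[
B_t=\sum_{j=1}^N|\sigma_j(t)|^2_{h_t^m},\qquad\text{so that}\quad\int_XB_t\,\omega_t^n=N.
\]
The partial $C^0$ estimate \cite[Theorem 1]{Sz2} says that there are $m\geq1$ and $c>0$ such that
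\begin{equation}\label{pc0}
B_t\geq c\quad\text{on }X,\text{ for all }t\in[0,R(X)).
\end{equation}
This $m$ is fixed from now on. The upper bound for $B_t$ is well known and is usually proved by Moser iteration. It is quicker to apply to $\log B_t$ the Green's formula argument that \cite{BM} use for K\"ahler potentials.

\begin{lemma}\label{bergman}
There is $A>0$ such that $|\log B_t|\leq mA$ on $X$ for all $t\in[R(X)/2,R(X))$.
\end{lemma}

\begin{proof}
By \eqref{pc0} the function $\log B_t$ is smooth and uniformly bounded below. It is $m\omega_t$-psh, so $\Delta_t\log B_t\geq-mn$, where $\Delta_t=\mathrm{tr}_{\omega_t}\ddbar$.

On a compact Riemannian manifold with nonnegative Ricci curvature, diameter $D$ and volume $W$, the Green's function of mean zero is at least $-\gamma D^2/W$, where $\gamma$ depends only on the dimension \cite[Theorem 3.2]{BM}. Our metrics have fixed volume and $\Ric(\omega_t)\geq\frac{R(X)}{2}\omega_t$, so by Myers' theorem their Green's functions satisfy $G_t\geq-C$ with $C$ independent of $t$. Green's formula and Jensen's inequality now give
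\[
\begin{split}
\log B_t(x)&=\frac1{\Vol}\int_X\log B_t\,\omega_t^n+\int_X\bigl(G_t(x,\cdot)+C\bigr)(-\Delta_t\log B_t)\,\omega_t^n\\
&\leq\log\frac N{\Vol}+Cmn\Vol.\qedhere
\end{split}
\]
\end{proof}

\section{The singularities of the limit}\label{sects}
Let $t_i$ and $\rho$ be as in Theorem \ref{main}, and write $M_i=\sup_X\vp_{t_i}$ and $u_i=\vp_{t_i}-M_i\leq0$. The conclusion of the theorem involves only $\rho$, so we are free to pass to subsequences. In particular we assume that $t_i\geq R(X)/2$ and that $u_i\to\rho$ almost everywhere.

\begin{proposition}\label{model}
After passing to a subsequence, there are $S_1,\dots,S_N\in H^0(X,K_X^{-m})$, not all zero, such that $\psi=\frac1m\log\sum_j|S_j|^2_{h^m}$ and $V=\{S_1=\dots=S_N=0\}$ have the following properties, with $A$ as in Lemma \ref{bergman}.
\begin{itemize}
\item[(a)] $\psi-A\leq\rho\leq\psi+A$ on $X$.
\item[(b)] If $K\subset X\setminus V$ is compact, then $|u_i-\psi|\leq2A$ on $K$ for all large $i$, and $\int_K\omega_{t_i}^n\to0$.
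\item[(c)] $V$ is nonempty.
\end{itemize}
\end{proposition}

\begin{proof}
Put $S_{j,i}=e^{-mM_i/2}\sigma_j(t_i)$. Since $h^m=e^{m\vp_t}h_t^m$, we have
\[
\psi_i:=\frac1m\log\sum_{j=1}^N|S_{j,i}|^2_{h^m}=u_i+\frac1m\log B_{t_i},
\]
and Lemma \ref{bergman} reads
\begin{equation}\label{close}
|u_i-\psi_i|\leq A\quad\text{on }X.
\end{equation}
In particular $|S_{j,i}|^2_{h^m}\leq e^{mA}$. As $H^0(X,K_X^{-m})$ has finite dimension, along a subsequence each $S_{j,i}$ converges uniformly to a holomorphic section $S_j$. Thus $e^{m\psi_i}\to e^{m\psi}$ uniformly on $X$.

Letting $i\to\infty$ in \eqref{close} gives (a) almost everywhere. Hence the $S_j$ are not all zero, and $\psi$ is $\omega$-psh. An inequality between $\omega$-psh functions which holds almost everywhere holds everywhere, because such a function is at each point the limit of its averages over small coordinate balls. This proves (a).

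On a compact set $K\subset X\setminus V$ we have $\psi_i\to\psi$ uniformly, so \eqref{close} gives the first half of (b). In particular the $u_i$ are uniformly bounded on $K$, and by \eqref{ma} and \eqref{blowup}
\[
\int_K\omega_{t_i}^n=e^{-t_iM_i}\int_Ke^{F-t_iu_i}\omega^n\to0.
\]
Finally, if $V$ were empty we could take $K=X$, contradicting $\int_X\omega_{t_i}^n=\Vol$.
\end{proof}

\section{The Monge-Amp\`ere mass of the limit}\label{sectm}
For an $\omega$-psh function $v$ we write $\omega_v=\omega+\ddbar v$. Recall from \cite{BT} that if $v$ is bounded and $T$ is a closed positive current, then
\begin{equation}\label{bt}
\omega_v\wedge T:=\omega\wedge T+\ddbar(vT)
\end{equation}
is again a closed positive current. The powers $\omega_v^k$ are defined by iterating this formula. The definition is local, so it makes sense on any open set where $v$ is locally bounded. We need the following form of the Chern-Levine-Nirenberg estimate.

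\begin{lemma}\label{cln}
Let $u,v$ be $\omega$-psh functions on $X$, with $u$ smooth and $v$ bounded. Let $\chi$ be a smooth function with $\ddbar\chi\geq-\ve\omega$ for some $\ve>0$, and suppose that $|u-v|\leq a$ on the support of $\chi$, where $a\geq0$. Then
\[
\int_X\chi\,\omega_v^n\leq\int_X\chi\,\omega_u^n+2na\ve\Vol.
\]
\end{lemma}

From this and Proposition \ref{model}(b) we will deduce:

\begin{theorem}\label{zero}
If $\eta$ is $\omega$-psh and $\psi-b\leq\eta\leq\psi+b$ on $X$ for some constant $b$, then $\omega_\eta^n=0$ on $X\setminus V$.
\end{theorem}

By Proposition \ref{model}(a) this applies to $\eta=\rho$. Together with parts (a) and (c) of that proposition it gives Theorem \ref{main}, with $p=N$ and all $\lambda_j=1$.

\begin{proof}[Proof of Lemma \ref{cln}]
The current $T=\sum_{k=0}^{n-1}\omega_v^k\wedge\omega_u^{n-1-k}$ is closed and positive, and $\int_X\omega\wedge T=n\Vol$ by \eqref{bt} and Stokes' theorem. Also
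\[
\omega_v^n-\omega_u^n=\omega_v\wedge T-\omega_u\wedge T=-\ddbar\bigl((a+u-v)T\bigr).
\]
The signed measure $-\ddbar\chi\wedge T$ is at most $\ve\,\omega\wedge T$, and it is carried by the support of $\chi$, where $0\leq a+u-v\leq2a$. Therefore
\[
\int_X\chi\,(\omega_v^n-\omega_u^n)=\int_X(a+u-v)\,(-\ddbar\chi)\wedge T\leq2a\ve\int_X\omega\wedge T=2na\ve\Vol.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Fix a smooth convex function $\theta$ on $\mathbb R$ with $\theta(s)=0$ for $s\leq-2$ and $\theta(s)=1+s$ for $s\geq0$, for instance a symmetric mollification of $\max(0,1+s)$. Then $\theta\geq0$ and $0\leq\theta'\leq1$. For $\ve>0$ let
\[
\chi_\ve=\theta(\ve\psi),
\]
extended by zero on $V$. This is a smooth function on $X$, supported in the compact subset $K_\ve=\{\psi\geq-2/\ve\}$ of $X\setminus V$. By convexity of $\theta$, on $X\setminus V$ we have
\[
\ddbar\chi_\ve\geq\ve\,\theta'(\ve\psi)\,\ddbar\psi\geq-\ve\omega,
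\]
and near $V$ the bound $\ddbar\chi_\ve\geq-\ve\omega$ is trivial.

The bounded $\omega$-psh function $v=\max(\eta,-2/\ve-1-b)$ agrees with $\eta$ on the open neighborhood $\{\psi>-2/\ve-1\}$ of $K_\ve$. By Proposition \ref{model}(b), for all large $i$ we have $|u_i-v|\leq2A+b$ on $K_\ve$, and so Lemma \ref{cln} gives
\[
\int_{X\setminus V}\chi_\ve\,\omega_\eta^n=\int_X\chi_\ve\,\omega_v^n\leq\int_X\chi_\ve\,\omega_{t_i}^n+2n(2A+b)\ve\Vol.
\]
Let $i\to\infty$ with $\ve$ fixed. The last integral tends to zero, again by Proposition \ref{model}(b), and we are left with
\[
\int_{X\setminus V}\chi_\ve\,\omega_\eta^n\leq2n(2A+b)\ve\Vol.
\]
The constants $A$ and $b$ do not depend on $\ve$, and $\chi_\ve\to\theta(0)=1$ pointwise on $X\setminus V$ as $\ve\to0$. By Fatou's lemma $\int_{X\setminus V}\omega_\eta^n=0$.
\end{proof}

\begin{remark}
Theorem \ref{zero} recovers \cite[Theorem 4.3]{MT}. On $X\setminus V$ the form $m\omega_\psi$ is the pullback of the Fubini-Study metric by $[S_1:\dots:S_N]$, so the case $\eta=\psi$ shows that this map has rank less than $n$ everywhere. The bound on the dimension of its image \cite[Proposition 4.2]{MT}, on which the original proof depends, is thus a consequence here.
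\end{remark}

\begin{remark}
The sections constructed in \cite{MT} are orthonormal for the $L^2$ inner product of $h^m$ and $\omega$, and the weights satisfy $1=\lambda_1\geq\dots\geq\lambda_p>0$. This normalization can be arranged afterwards. Let $\mu_1\geq\dots\geq\mu_p>0$ be the nonzero eigenvalues of the semipositive Hermitian operator $\sum_j\langle\cdot,S_j\rangle_{L^2}S_j$ on $H^0(X,K_X^{-m})$, with orthonormal eigenvectors $S'_1,\dots,S'_p$. Then $\sum_j|S_j|^2_{h^m}=\mu_1\sum_{k=1}^p\lambda_k^2|S'_k|^2_{h^m}$ with $\lambda_k^2=\mu_k/\mu_1$. Using the $S'_k$ and $\lambda_k$ leaves $V$ unchanged and alters $\psi$ by a constant.
\end{remark}

\end{document}
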